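\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-classical ground states: optimal conditions]{Quasi-classical ground states. Optimal existence conditions for linearly coupled Pauli-Fierz Hamiltonians}
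\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein--Gordon--Schr\"odinger energy of a particle in a potential $V$, coupled with strength $g$ to a scalar field with dispersion relation $\omega$ and coupling function $v$. Breteaux, Faupin and Payet proved that it has a ground state when $g^2v^2/\omega$ belongs to $L^1+L^{3,\infty}$ and satisfies two smallness conditions. We replace these assumptions by optimal ones. The energy is bounded below for some $g\neq0$ if and only if the integral of $v^2/\omega$ over the ball of radius $R$ is $\mathcal{O}(R^2)$ as $R\to\infty$. If the spectrum of $-\Delta+V$ starts below $\liminf_{|x|\to\infty}V(x)$, a ground state exists for every $g$ below the stability threshold, and we characterize existence at the threshold. For general potentials, we determine the smallest gap below the essential spectrum that guarantees a ground state, and we construct counterexamples for all smaller gaps. We also treat periodic potentials, uniqueness and the ultraviolet limit.
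\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-relativistic particle which moves in an external potential $V$ and interacts linearly with a scalar Bose field is described, at least formally, by the Pauli-Fierz Hamiltonian
\begin{equation*}
\mathbb{H}=(-\Delta+V)\otimes\mathbf{I}+\mathbf{I}\otimes\mathrm{d}\Gamma(\omega)+g\big(a(h_x)+a^*(h_x)\big),\qquad h_x(k)=v(k)e^{-ikx}.
\end{equation*}
It acts on the tensor product of $L^2(\R^3)$ with the symmetric Fock space over $L^2(\R^3)$. The Nelson model \cite{Nelson} and the Fr\"ohlich polaron \cite{Frohlich} are the best known examples. The expectation of $\mathbb{H}$ in the product of a particle state $u$ and a coherent state of parameter $f$ is the \emph{Klein--Gordon--Schr\"odinger energy} $\E(u,f)$, written in \eqref{eq:E} below. Its minimizers, the \emph{quasi-classical ground states}, describe the system in the regime where the field behaves classically \cite{CFO,FOR}. Once $f$ is eliminated, one is left with an attractive Hartree functional which involves the field only through
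\begin{equation*}
K:=\omega^{-1}v^2,\qquad W:=g^2K.
\end{equation*}

Our starting point is a theorem of Breteaux, Faupin and Payet \cite[Theorem 1.2]{BFP}. With $\mu_V:=\inf\sigma(-\Delta+V)$, they consider potentials such that
\begin{equation}\label{eq:BFP-V}
V=V_1+V_2,\quad 0\le V_1\in L^1_{\mathrm{loc}},\quad V_2\in L^{3/2}_{\mathrm{loc}},\quad \lim_{|x|\to\infty}V_2(x)=0,\quad \mu_V<\mu_{V_1}.
\end{equation}
They prove that $\E$ has a minimizer if $W=W_1+W_2\in L^1+L^{3,\infty}$ and
\begin{equation}\label{eq:BFP-W}
\|W_1\|_{L^1}+C_V\|W_2\|_{L^{3,\infty}}\le\delta(\mu_{V_1}-\mu_V),\qquad C\|W_2\|_{L^{3,\infty}}\le\tfrac12(1-a).
\end{equation}
Here $C$, $C_V$ and $\delta$ are suitable positive constants, and $a$ is a relative form bound of $V_-$.

More is known for particular interactions or potentials. For $K=|k|^{-2}$, existence at all couplings goes back to Lieb \cite{Lieb} if $V=0$, and to Lions \cite{Lions} for attractive potentials vanishing at infinity. See also \cite{GHW}, and \cite{FOR} for regularized couplings. For $K=|k|^{-1}$ and trapping potentials, Deng, Lu and Shuai \cite{DLS} showed that minimizers exist exactly when the coupling is below a critical value. For $V=0$, Ikoma and My\'sliwy \cite{IM} studied the onset of binding for pair potentials in $L^{3/2}$, and Lv and Zhang \cite{LZ} obtained the exact threshold and uniqueness for the Yukawa potential. Also for $V=0$, Pistillo \cite{Pistillo} treated pair potentials in $L^\infty+L^{3/2,\infty}$, not necessarily of positive type, up to a coupling determined by the Lorentz quasi-norm of their singular part.

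This paper answers three questions raised by \eqref{eq:BFP-W}.

\emph{Which coupling functions can be allowed?} Exactly those for which $\int_{|k|\le R}K=\mathcal{O}(R^2)$ as $R\to\infty$. This class is strictly larger than $L^1+L^{3,\infty}$. Outside it, $\E$ is unbounded below for every $g\ne0$.

\emph{How far in $g$ do ground states persist?} If $\mu_V<\liminf_{|x|\to\infty}V(x)$, they exist for all couplings below the one at which $\E$ ceases to be bounded below. No sign condition on $V$ is needed.

\emph{Can the first condition in \eqref{eq:BFP-W} be dropped for all potentials satisfying \eqref{eq:BFP-V}?} It cannot, for any non-zero interaction. We determine, for each subcritical interaction, the exact size of the gap $\mu_{V_1}-\mu_V$ which forces existence.

The proofs of \cite{BFP,Pistillo} use that the interaction energy is continuous along sequences which are bounded in $H^1$ and converge in $L^2$. In the optimal class this is false, see Appendix~\ref{app:osc}: fast oscillations of small amplitude may carry a finite interaction energy. The main new point is that, by amplifying these oscillations, one can deduce lower semicontinuity of the total energy from its boundedness from below alone (Lemma~\ref{lm:lsc}).

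Several other ingredients are adapted from earlier work. The comparison with an energy at infinity is due to Lions \cite{Lions}. Concavity of the interaction in the density is a familiar tool in polaron theory, see e.g.\ \cite{Lewin}. The trial states of Lemma~\ref{lm:average} are those with which Griesemer, Lieb and Loss \cite{GLL} proved binding in non-relativistic QED. Lemma~\ref{lm:uncertainty} is a variant of the commutator estimate of Lieb and Yamazaki \cite{LY}.

\medskip

\noindent\emph{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $B_R$ for the open ball of radius $R$ centered at $0$, and $\FF(\sigma)(k)=\int e^{-ik\cdot x}\sigma(x)\diff x$. We fix smooth functions $\eta,\tilde\eta\ge0$ with $\eta^2+\tilde\eta^2=1$, $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$, and set
\begin{equation*}
\eta_R:=\eta(\cdot/R),\qquad\tilde\eta_R:=\tilde\eta(\cdot/R),\qquad I_R:=|\nabla\eta_R|^2+|\nabla\tilde\eta_R|^2 .
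\end{equation*}
Thus $I_R\le CR^{-2}$, and $I_R$ is supported in $\{R\le|x|\le2R\}$. We use the conventions $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. Periodic means $\Z^3$-periodic.

\subsection{Model and assumptions}

\subsubsection{The electronic Hamiltonian}

We need only one assumption on the potential $V=V_+-V_-$.

\begin{assumption}[Condition on $V$]\label{hyp}
The potential $V$ is real-valued and locally integrable, and there are $0\le a<1$ and $b\ge0$ such that $\int V_-|u|^2\le a\|\nabla u\|^2+b\|u\|^2$ for all $u\in H^1(\R^3)$.
\end{assumption}

The operator $H_V=-\Delta+V$ is then defined by the closed form
\begin{equation*}
q_V(u):=\|\nabla u\|^2+\int V|u|^2,\qquad u\in\QQ_V:=\{u\in H^1(\R^3)\mid V_+^{1/2}u\in L^2\}.
\end{equation*}
We equip $\QQ_V$ with the norm given by $\|u\|_{\QQ_V}^2=\|u\|_{H^1}^2+\|V_+^{1/2}u\|^2$, and we set
\begin{equation*}
\UU:=\{u\in\QQ_V\mid\|u\|=1\},\qquad\UU_R:=\{u\in\UU\mid u=0\text{ a.e.\ in }B_R\}.
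\end{equation*}
Three numbers attached to $V$ will play a role:
\begin{equation*}
\mu_V=\inf_{\UU}q_V,\qquad\Sigma_V:=\lim_{R\to\infty}\inf_{\UU_R}q_V,\qquad V_\infty:=\lim_{R\to\infty}\essinf_{|x|\ge R}V(x).
\end{equation*}
The second is Persson's expression \cite{Persson} for the bottom of the essential spectrum. It satisfies $\Sigma_V\ge V_\infty$. If \eqref{eq:BFP-V} holds, then $\Sigma_V\ge\mu_{V_1}$. In that case $V_-\le|V_2|\in L^{3/2}+L^\infty$, so Hypothesis~\ref{hyp} holds with $a$ arbitrarily small.

\subsubsection{Klein--Gordon--Schr\"odinger energy}

Let $\omega:\R^3\to(0,\infty)$ and $v:\R^3\to\R$ be arbitrary measurable functions. Let $\ZZ_\omega$ be the space of measurable $f$ such that $\|f\|_{\ZZ_\omega}:=\|\omega^{1/2}f\|$ is finite. The energy functional is
\begin{equation}\label{eq:E}
\E(u,f):=q_V(u)+\|f\|_{\ZZ_\omega}^2+2g\Real\int_{\R^3}v(k)f(k)\overline{\FF(|u|^2)(k)}\diff k .
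\end{equation}
It is defined for those $(u,f)\in\UU\times\ZZ_\omega$ for which the last integral converges absolutely. We introduce
\begin{equation*}
\kappa:=\limsup_{R\to\infty}\frac1{R^2}\int_{B_R}K\in[0,\infty],\qquad D(\sigma):=\int_{\R^3}K|\FF(\sigma)|^2\in[0,\infty],\quad\sigma\in L^1(\R^3).
\end{equation*}
If $\kappa<\infty$, then $\E$ is defined on all of $\UU\times\ZZ_\omega$, by Lemma~\ref{lm:bilinear}. A \emph{ground state} is a minimizer of $\E$. The ground state energy and the energy at infinity are
\begin{equation*}
E_V(g):=\inf\E,\qquad E_V^\infty(g):=\lim_{R\to\infty}\inf\{\E(u,f)\mid u\in\UU_R\}.
\end{equation*}
In particular, $E_0(g)\le0$ is the energy without external potential. The function $E_V$ is even, and non-increasing on $[0,\infty)$. The \emph{stability thresholds} are
\begin{equation*}
g_c(V):=\sup\{g\ge0\mid E_V(g)>-\infty\},\qquad g_c:=g_c(0).
\end{equation*}
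There is obviously no ground state if $|g|>g_c(V)$.

\subsection{Main results}

\subsubsection{Stability threshold}

We first identify the admissible coupling functions.

\begin{theorem}[Stability threshold]\label{thm:threshold}
Let $V$ satisfy Hypothesis~\ref{hyp}. Then
\begin{equation}\label{eq:GLL}
E_V(g)\le\mu_V+E_0(g)\quad\text{for all }g\in\R,
\end{equation}
and $(1-a)g_c^2\le g_c(V)^2\le g_c^2$. Moreover,
\begin{equation}\label{eq:gc}
\frac{4\kappa}{3e}\ \le\ \frac1{g_c^2}=\limsup_{\substack{u\in H^1,\ \|u\|=1\\ \|\nabla u\|\to\infty}}\frac{D(|u|^2)}{\|\nabla u\|^2}\ \le\ 16\kappa .
\end{equation}
Hence $\E$ is bounded below for some $g\ne0$ if and only if $\kappa<\infty$, and for all $g$ if and only if $\kappa=0$.
\end{theorem}

\begin{remark}\label{rk:class}
If $a$ can be taken arbitrarily small, in particular under \eqref{eq:BFP-V}, then $g_c(V)=g_c$. Every $K\in L^1+L^{3,\infty}$ has $\kappa<\infty$, and Appendix~\ref{app:osc} shows that the converse fails. The Nelson model without cutoff, $K=(k^2+m^2)^{-1}$ with $m\ge0$, and the polaron, $K=|k|^{-2}$, have $\kappa=0$. We do not claim that the numerical constants in \eqref{eq:gc} are optimal.
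\end{remark}

\subsubsection{Existence of a ground state}

For $|g|<g_c$, we define
\begin{equation*}
\Gamma(g):=g^2\|K\|_{L^1}+E_0(g)\in[0,\infty].
\end{equation*}
The following is our main result.

\begin{theorem}[Existence of a ground state]\label{thm:main}
Let $V$ satisfy Hypothesis~\ref{hyp} and let $|g|<g_c(V)$. The binding condition
\begin{equation}\label{eq:binding}
E_V(g)<E_V^\infty(g)
\end{equation}
is necessary and sufficient for every minimizing sequence of $\E$ to have a subsequence which converges in $\QQ_V\times\ZZ_\omega$ to a ground state. It holds, and so a ground state exists, in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\mu_V<V_\infty$;
\item $\mu_V<\Sigma_V$ and $\Sigma_V-\mu_V\ge\Gamma(g)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:BFP}
Case (i) contains all confining potentials, and all potentials which tend to zero at infinity and have negative spectrum. For these, ground states exist for $|g|<g_c(V)$ and do not exist for $|g|>g_c(V)$. The theorem also contains that of \cite{BFP}. Indeed, we check in Section~\ref{sec:existence} that, for $g\neq0$, conditions \eqref{eq:BFP-V} and \eqref{eq:BFP-W} with $C=64$, $C_V=1+16|\mu_V|$ and $\delta=\frac1{10}$ imply both $|g|<g_c(V)$ and \eqref{eq:binding}.
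\end{remark}

The bound in (ii) is optimal for every subcritical interaction.

\begin{theorem}[Absence of a ground state]\label{thm:absence}
Let $|g|<g_c$ and suppose that $W$ is not zero almost everywhere. Then $\Gamma(g)>0$. For every $0<\gamma<\Gamma(g)$, there is a bounded potential $V$ satisfying \eqref{eq:BFP-V}, with $V_1$ smooth and periodic and $\mu_{V_1}-\mu_V>\gamma$, for which $\E$ has no ground state.
\end{theorem}

\begin{remark}\label{rk:sharp}
Fix $|g|<g_c$ and $0<\gamma<\infty$. By Theorems~\ref{thm:main} and~\ref{thm:absence}, all potentials satisfying \eqref{eq:BFP-V} with $\mu_{V_1}-\mu_V\ge\gamma$ admit a ground state \emph{if and only if} $\gamma\ge\Gamma(g)$. If $K\notin L^1$ and $g\neq0$, as for the polaron, no finite gap is enough. If $4\int W|k|^{-2}\le1$, then $E_0(g)=0$ by Lemma~\ref{lm:uncertainty}, so that $\Gamma(g)=\|W\|_{L^1}$. Hence, for $W_2=0$, the best constant in \eqref{eq:BFP-W} is $\delta=1$. The sharpness of case (i) is discussed in Remarks~\ref{rk:i-sharp} and~\ref{rk:borderline}.
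\end{remark}

\subsubsection{Critical coupling}

In case (i), only the values $g=\pm g_c(V)$ remain to be examined.

\begin{theorem}[Critical coupling]\label{thm:critical}
Let $V$ satisfy Hypothesis~\ref{hyp}, with $\mu_V<V_\infty$ and $0<g_c(V)<\infty$. For each $0\le g<g_c(V)$, let $(u_g,f_g)$ be any ground state. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\E$ has a ground state for $g=\pm g_c(V)$;
\item $E_V$ is Lipschitz continuous on $[0,g_c(V))$;
\item $\liminf_{g\uparrow g_c(V)}\|f_g\|_{\ZZ_\omega}<\infty$.
\end{enumerate}
\end{theorem}

Both alternatives occur, and the leading behavior of $K$ at infinity does not decide between them. See Appendix~\ref{app:critical}.

\subsubsection{Periodic potentials}

For periodic $V$, condition \eqref{eq:binding} always fails. Ground states nevertheless exist up to the stability threshold, as soon as the field lowers the energy.

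\begin{proposition}[Periodic potentials]\label{prop:periodic}
Let $V$ be periodic and satisfy Hypothesis~\ref{hyp}. If $|g|<g_c(V)$ and $E_V(g)<\mu_V$, then $\E$ has a ground state.
\end{proposition}

For $V=0$, let $g_*:=\sup\{g\ge0\mid E_0(g)=0\}$. Then ground states exist for $g_*<|g|<g_c$. There is none for $|g|>g_c$, nor for $|g|<g_*$, by \eqref{eq:coercive} below. For interactions of the type considered here, this replaces the upper bound on the coupling in \cite[Theorem 1.1]{Pistillo} by the exact one.

\subsubsection{Uniqueness of the ground state}

Uniqueness is understood up to a constant phase of $u$. It cannot hold for all potentials and couplings, because of symmetry breaking \cite{AFGST}. The first part of the next theorem extends \cite[Theorem 1.5]{BFP} to the optimal class of coupling functions. The second part requires no smallness. We denote by $C_\infty$ the Banach space of real continuous functions on $\R^3$ which tend to zero at infinity.

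\begin{theorem}[Uniqueness of the ground state]\label{thm:unique}
Let $V$ satisfy Hypothesis~\ref{hyp} and let $\kappa<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_V$ is a simple isolated eigenvalue of $H_V$, then $\E$ has a unique ground state for all sufficiently small $|g|$.
\item Let $|g|<g_c(V)$ and assume \eqref{eq:binding}. For all $U$ in a dense $G_\delta$ subset of
\[
\{U\in C_\infty\mid\|U\|_{L^\infty}<E_V^\infty(g)-E_V(g)\},
\]
the functional with potential $V+U$ has a unique ground state.
\end{enumerate}
\end{theorem}

\subsubsection{Ultraviolet limit}

Let $\E_\Lambda$ be the functional obtained by replacing $v$ with $v\one_{|k|\le\Lambda}$. In \cite{BFP}, the convergence of its ground states is proven at small coupling. Along subsequences, it holds in the whole range covered by Theorem~\ref{thm:main}.

\begin{proposition}[Ultraviolet limit of the ground states]\label{prop:UV}
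Let $V$ satisfy Hypothesis~\ref{hyp}, let $|g|<g_c(V)$ and assume \eqref{eq:binding}. Then $\E_\Lambda$ has a ground state for all large $\Lambda$. If $\Lambda_n\to\infty$, any sequence of ground states of $\E_{\Lambda_n}$ has a subsequence converging in $\QQ_V\times\ZZ_\omega$ to a ground state of $\E$.
\end{proposition}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects estimates on $q_V$ and $D$. In Section~\ref{sec:proofs} we pass to the Hartree functional, establish its localization and semicontinuity properties, and then prove the results in the order in which they were stated. The examples are in Appendix~\ref{app:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates on the electronic part}\label{sec:elec}

Hypothesis~\ref{hyp} gives
\begin{equation}\label{eq:form}
q_V(u)\ge(1-a)\|\nabla u\|^2+\|V_+^{1/2}u\|^2-b\|u\|^2 .
\end{equation}
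Hence $q_V+(b+1)\|\cdot\|^2$ is the square of a Hilbert norm equivalent to that of $\QQ_V$. In particular, suppose that $u_n\to u$ weakly in $\QQ_V$ and strongly in $L^2$. Then $\liminf q_V(u_n)\ge q_V(u)$, and $q_V(u_n)\to q_V(u)$ implies $u_n\to u$ in $\QQ_V$.

We will also use the IMS formula, which follows by expanding the gradients:
\begin{equation}\label{eq:IMS}
q_V(u)=q_{V-I_R}(\eta_Ru)+q_{V-I_R}(\tilde\eta_Ru),\qquad u\in\QQ_V .
\end{equation}

\subsection{Some functional inequalities}

Note that $D$ is invariant under translations, and that $D(\sigma)^{1/2}$ is the norm of $\FF(\sigma)$ in $L^2(K\diff k)$. The first lemma takes the place of the Lorentz space estimates of \cite{BFP}.

\begin{lemma}\label{lm:bilinear}
Suppose that $\int_{B_R}K\le A+BR^2$ for all $R>0$, where $A,B\ge0$. Let $N(u)^2:=A\|u\|^2+4B\|\nabla u\|^2$. Then, for all $u_1,u_2\in H^1$,
\begin{equation}\label{eq:bilinear}
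D(\bar u_1u_2)^{1/2}\le N(u_1)\|u_2\|+\|u_1\|N(u_2).
\end{equation}
In particular, $D(|u|^2)\le4A+16B\|\nabla u\|^2$ if $\|u\|=1$.
\end{lemma}

\begin{proof}
Let $\hat u_j=(2\pi)^{-3/2}\FF(u_j)$ and $t_j(k)^2=\int_{|p|\ge|k|/2}|\hat u_j(p)|^2\diff p$. By Plancherel's theorem,
\begin{equation*}
\FF(\bar u_1u_2)(k)=\int\overline{\hat u_1(p)}\,\hat u_2(p+k)\diff p .
\end{equation*}
For every $p$, at least one of $|p|$ and $|p+k|$ is not less than $|k|/2$. Hence the Cauchy--Schwarz inequality gives
\begin{equation*}
|\FF(\bar u_1u_2)(k)|\le t_1(k)\|u_2\|+\|u_1\|t_2(k).
\end{equation*}
It remains to take the norm in $L^2(K\diff k)$ and to observe that
\begin{equation*}
\int Kt_j^2=\int|\hat u_j(p)|^2\Big(\int_{|k|\le2|p|}K(k)\diff k\Big)\diff p\le N(u_j)^2.\qedhere
\end{equation*}
\end{proof}

If $\kappa<\infty$, the lemma applies with any $B>\kappa$ and a suitable $A$. Since $|u|^2-|u'|^2=\overline{(u-u')}u+\overline{u'}(u-u')$, we then have
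\begin{equation}\label{eq:lip}
D(|u|^2-|u'|^2)^{1/2}\le C\big(\|u\|_{H^1}+\|u'\|_{H^1}\big)\|u-u'\|_{H^1}.
\end{equation}
In particular $u\mapsto D(|u|^2)$ is continuous on $H^1$.

\begin{lemma}\label{lm:uncertainty}
Let $u\in H^1$ with $\|u\|=1$ and $\|\nabla u\|^2\le T$. Then
\begin{equation*}
|\FF(|u|^2)(k)|^2\le\frac{4T}{4T+|k|^2},\qquad k\in\R^3 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $s=|\FF(|u|^2)(k)|$. For a suitable constant $\beta$, the function $\vartheta(x)=k\cdot x+\beta$ satisfies $s=\int|u|^2\cos\vartheta$. An integration by parts gives
\begin{equation*}
|k|^2s=-\int\sin\vartheta\;k\cdot\nabla|u|^2\le2|k|\,\|\nabla u\|\,\|u\sin\vartheta\|.
\end{equation*}
Moreover $\|u\sin\vartheta\|^2=1-\int|u|^2\cos^2\vartheta\le1-s^2$. Hence $|k|^2s^2\le4T(1-s^2)$.
\end{proof}

\begin{lemma}\label{lm:convex}
Let $(Y,\nu)$ be a $\sigma$-finite measure space, and let $(y,x)\mapsto\sigma_y(x)\ge0$ be measurable on $Y\times\R^3$. Set $m_y=\int\sigma_y$ and assume that $\int m_y\diff\nu(y)=1$. Then
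\begin{equation*}
D\Big(\int\sigma_y\diff\nu(y)\Big)\le\int_{\{m_y>0\}}\frac{D(\sigma_y)}{m_y}\diff\nu(y).
\end{equation*}
\end{lemma}

\begin{proof}
For each $k$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\Big|\int\FF(\sigma_y)(k)\diff\nu(y)\Big|^2\le\int_{\{m_y>0\}}m_y^{-1}|\FF(\sigma_y)(k)|^2\diff\nu(y).
\end{equation*}
We multiply by $K(k)\ge0$ and integrate.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Throughout this section, $V$ satisfies Hypothesis~\ref{hyp}.

\subsection{The Hartree energy functional}

As in \cite{BFP}, we eliminate the field. Let
\begin{equation*}
J_{V,g}(u):=q_V(u)-g^2D(|u|^2),\qquad f_u:=-g\omega^{-1}v\FF(|u|^2).
\end{equation*}
We write $J_V$ or $J$, and $E_V$, $E_V^\infty$, when the omitted parameters are fixed. We have $\|f_u\|_{\ZZ_\omega}^2=g^2D(|u|^2)$. If this quantity is finite, completing the square gives
\begin{equation}\label{eq:square}
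\E(u,f)=J(u)+\|f-f_u\|_{\ZZ_\omega}^2 .
\end{equation}
If it is infinite, then $\E(u,f_u\one_{\{|k|\le n,\,K\le n\}})\to-\infty$ as $n\to\infty$. In all cases $\inf_f\E(u,f)=J(u)$, so that
\begin{equation*}
E_V=\inf_{\UU}J,\qquad E_V^\infty=\lim_{R\to\infty}\inf_{\UU_R}J .
\end{equation*}
If $\kappa<\infty$, the map $u\mapsto f_u$ is continuous from $\QQ_V$ to $\ZZ_\omega$, by \eqref{eq:lip}. In view of \eqref{eq:square}, it is then enough to study the minimizers and minimizing sequences of $J$ on $\UU$.

\begin{lemma}\label{lm:split}
Let $\kappa<\infty$, $u\in\UU$ and $R>0$. Set $m=\|\eta_Ru\|^2$, $u'=m^{-1/2}\eta_Ru$ and $u''=(1-m)^{-1/2}\tilde\eta_Ru$. Then
\begin{equation*}
J_V(u)\ge m\,J_{V-I_R}(u')+(1-m)\,J_{V-I_R}(u''),
\end{equation*}
where a term with zero weight is omitted.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:convex}, applied to $|u|^2=|\eta_Ru|^2+|\tilde\eta_Ru|^2$, gives $D(|u|^2)\le mD(|u'|^2)+(1-m)D(|u''|^2)$. We combine this with \eqref{eq:IMS}.
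\end{proof}

The next lemma needs no assumption on $K$.

\begin{lemma}\label{lm:average}
Let $\phi\in\UU$, and let $\chi\in H^1$ be real-valued with $\|\chi\|=1$. For $y\in\R^3$, set $\psi_y=\phi\,\chi(\cdot-y)$ and $m_y=\|\psi_y\|^2$. Then $\psi_y\in\QQ_V$ for almost every $y$, $\int m_y\diff y=1$, and
\begin{equation*}
\int_{\{m_y>0\}}J_V\big(m_y^{-1/2}\psi_y\big)\,m_y\diff y\le q_V(\phi)+\|\nabla\chi\|^2-g^2\max\big\{D(|\phi|^2),D(\chi^2)\big\}.
\end{equation*}
\end{lemma}

\begin{proof}
By Tonelli's theorem, the functions $\psi_y$, $|V|^{1/2}\psi_y$ and both terms of
\begin{equation*}
\nabla\psi_y=\chi(\cdot-y)\nabla\phi+\phi\,\nabla\chi(\cdot-y)
\end{equation*}
are square integrable in $(x,y)$, and $\int m_y\diff y=1$. The cross term in $|\nabla\psi_y|^2$ has zero integral with respect to $y$, because $\int\chi\nabla\chi=0$. Therefore
\begin{equation*}
\int q_V(\psi_y)\diff y=q_V(\phi)+\|\nabla\chi\|^2 .
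\end{equation*}
Next, we have
\begin{equation*}
\int|\psi_y(x)|^2\diff y=|\phi(x)|^2,\qquad\int|\psi_y(x+y)|^2\diff y=\chi(x)^2 .
\end{equation*}
By Lemma~\ref{lm:convex} and the translation invariance of $D$, both $D(|\phi|^2)$ and $D(\chi^2)$ are at most $\int_{\{m_y>0\}}m_y^{-1}D(|\psi_y|^2)\diff y$. This proves the lemma, since the integrand in its statement equals $q_V(\psi_y)-g^2m_y^{-1}D(|\psi_y|^2)$.
\end{proof}

We now come to the semicontinuity property. It is also valid at the critical coupling, whenever the energy is finite there.

\begin{lemma}\label{lm:lsc}
Suppose that $\kappa<\infty$ and $E_V(g)>-\infty$. If $(u_n)\subset\UU$ converges to $u$ weakly in $\QQ_V$ and strongly in $L^2$, then $J(u)\le\liminf_{n\to\infty}J(u_n)$.
\end{lemma}

\begin{proof}
Let $r_n=u_n-u$ and $\sigma_n=\bar ur_n+\bar r_nu$. For fixed $t\ge1$, we have
\begin{equation*}
|u+tr_n|^2=|u|^2+t\sigma_n+t^2|r_n|^2 .
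\end{equation*}
By Lemma~\ref{lm:bilinear}, $D(|r_n|^2)\le C\|r_n\|_{H^1}^2\|r_n\|^2\to0$, and $\FF(\sigma_n)$ is bounded in $L^2(K\diff k)$. Moreover $\|\FF(\sigma_n)\|_{L^\infty}\le2\|r_n\|\to0$ and $K\in L^1_{\mathrm{loc}}$. Testing against bounded functions with compact support, we see that $\FF(\sigma_n)\to0$ weakly in $L^2(K\diff k)$. It follows that
\begin{equation*}
D(|u+tr_n|^2)=D(|u|^2)+t^2D(\sigma_n)+o(1).
\end{equation*}
Since $r_n\to0$ weakly in $\QQ_V$, we also have $q_V(u+tr_n)=q_V(u)+t^2q_V(r_n)+o(1)$. Thus, as $n\to\infty$,
\begin{equation}\label{eq:amplify}
J(u+tr_n)=J(u)+t^2e_n+o(1),\qquad e_n:=q_V(r_n)-g^2D(\sigma_n).
\end{equation}

The sequence $(u+tr_n)$ is bounded in $\QQ_V$ and its $L^2$ norm tends to $1$. Normalizing it therefore changes the value of $J$ by $o(1)$, and so $J(u+tr_n)\ge E_V+o(1)$. By \eqref{eq:amplify},
\begin{equation*}
\liminf_{n\to\infty}e_n\ge\frac{E_V-J(u)}{t^2}.
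\end{equation*}
The left side does not depend on $t$. Letting $t\to\infty$, we find $\liminf e_n\ge0$. The lemma now follows from \eqref{eq:amplify} with $t=1$.
\end{proof}

\subsection{Stability threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Lemma~\ref{lm:average} gives $E_V\le q_V(\phi)+J_0(\chi)$ for all $\phi\in\UU$ and all real normalized $\chi\in H^1$. Since $J_0(|u|)\le J_0(u)$, the infimum of $J_0$ over such $\chi$ is $E_0$. This proves \eqref{eq:GLL}, and hence $g_c(V)\le g_c$. Conversely, \eqref{eq:form} gives
\begin{equation*}
E_V(g)\ge(1-a)E_0\big(g/\sqrt{1-a}\big)-b,
\end{equation*}
so that $g_c(V)^2\ge(1-a)g_c^2$.

Let $\alpha$ denote the upper limit in \eqref{eq:gc}. Lemma~\ref{lm:bilinear} shows that $\alpha\le16\kappa$. Let $u_R$ be the positive Gaussian with $\FF(u_R^2)(k)=e^{-|k|^2/(2R^2)}$. It satisfies
\begin{equation*}
\|u_R\|=1,\qquad\|\nabla u_R\|^2=\tfrac34R^2,\qquad D(u_R^2)\ge e^{-1}\int_{B_R}K .
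\end{equation*}
Hence $\alpha\ge4\kappa/(3e)$.

If $g^2\alpha>1$, the definition of $\alpha$ gives $E_0(g)=-\infty$. If $g\neq0$ and $g^2\alpha<1$, then $\kappa<\infty$. In this case $J_0(u)\ge0$ for normalized $u$ with $\|\nabla u\|$ large enough, and $J_0$ is bounded on bounded subsets of $H^1$ by Lemma~\ref{lm:bilinear}. So $E_0(g)>-\infty$. This proves that $g_c^{-2}=\alpha$.
\end{proof}

\subsection{Existence of a minimizer}\label{sec:existence}

Let $|g|<g_c(V)$. Then $\kappa<\infty$ by Theorem~\ref{thm:threshold}. Choose $g'$ with $|g|<g'<g_c(V)$, and set $\theta=1-(g/g')^2\in(0,1]$. On $\UU$ we have
\begin{equation}\label{eq:coercive}
J_{V,g}=\theta q_V+(1-\theta)J_{V,g'}\ge\theta q_V+(1-\theta)E_V(g').
\end{equation}
In particular, minimizing sequences are bounded in $\QQ_V$.

\begin{proposition}\label{prop:compact}
Suppose that $\kappa<\infty$ and $E_V(g)>-\infty$. Let $(u_n)\subset\UU$ be a minimizing sequence for $J$ which converges weakly in $\QQ_V$ to some $u$.
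\begin{enumerate}[label=(\alph*)]
\item If $u\ne0$, then $u/\|u\|$ is a minimizer of $J$.
\item If \eqref{eq:binding} holds, then $u_n\to u$ in $L^2$, and so $u$ is a minimizer of $J$.
\item If \eqref{eq:binding} holds and $|g|<g_c(V)$, then $u_n\to u$ in $\QQ_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lm:split} to $u_n$. With the corresponding notation, it gives
\begin{equation}\label{eq:two}
m_n\big(J(u_n')-E_V\big)+(1-m_n)\big(J(u_n'')-E_V\big)\le J(u_n)-E_V+CR^{-2}.
\end{equation}
Both terms on the left are non-negative. By Rellich's theorem, $\eta_Ru_n\to\eta_Ru$ in $L^2$ for each $R$.

(a) Let $R$ be so large that $\eta_Ru\ne0$. Then $u_n'$ converges to $\eta_Ru/\|\eta_Ru\|$ weakly in $\QQ_V$ and strongly in $L^2$. Lemma~\ref{lm:lsc} and \eqref{eq:two} yield
\begin{equation*}
\|\eta_Ru\|^2\Big(J\big(\eta_Ru/\|\eta_Ru\|\big)-E_V\Big)\le CR^{-2}.
\end{equation*}
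As $R\to\infty$, we have $\eta_Ru\to u$ in $\QQ_V$. Since $J$ is continuous on $\QQ_V$, we obtain $J(u/\|u\|)\le E_V$.

(b) There is $\varepsilon>0$ such that $J\ge E_V+\varepsilon$ on $\UU_R$ for all large $R$. Since $u_n''\in\UU_R$, inequality \eqref{eq:two} gives
\begin{equation*}
1-\|\eta_Ru\|^2=\lim_{n\to\infty}(1-m_n)\le C\varepsilon^{-1}R^{-2}.
\end{equation*}
Hence $\|u\|=1$ and $u_n\to u$ in $L^2$.

(c) By (b), $J_{V,g}(u_n)\to J_{V,g}(u)$. In the decomposition \eqref{eq:coercive}, both $q_V$ and $J_{V,g'}$ are lower semicontinuous along $(u_n)$, the latter by Lemma~\ref{lm:lsc}. As $\theta>0$, this forces $q_V(u_n)\to q_V(u)$. The conclusion follows from Section~\ref{sec:elec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sufficiency of \eqref{eq:binding} follows from \eqref{eq:coercive} and Proposition~\ref{prop:compact}. If \eqref{eq:binding} fails, then $\inf_{\UU_n}J=E_V$ for all $n$. Hence there is a minimizing sequence with $u_n\in\UU_n$, and it has no convergent subsequence in $L^2$.

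\medskip

\noindent\textbf{Case (i).} For $u\in\UU_R$ we have $J_V(u)\ge E_0+\essinf_{|x|\ge R}V$. By \eqref{eq:GLL}, $E_0$ is finite and
\begin{equation}\label{eq:case-i}
E_V^\infty\ge V_\infty+E_0>\mu_V+E_0\ge E_V .
\end{equation}
Note that this argument only requires $E_V(g)>-\infty$.

\medskip

\noindent\textbf{Case (ii).} If $\Sigma_V=\infty$, then $E_V^\infty=\infty$ by \eqref{eq:coercive}. If $W=0$ almost everywhere, then $E_V=\mu_V<\Sigma_V=E_V^\infty$. In the remaining case, $\Gamma(g)$ is finite, so that $0<\|W\|_{L^1}<\infty$. Choose $u_n\in\UU_n$ with $J(u_n)\to E_V^\infty\le\Sigma_V$. By \eqref{eq:coercive}, $T:=\sup_n\|\nabla u_n\|^2$ is finite. Using Lemma~\ref{lm:uncertainty}, the assumption and \eqref{eq:GLL}, we obtain
\begin{equation*}
E_V^\infty\ge\Sigma_V-\int\frac{4T\,W(k)}{4T+|k|^2}\diff k>\Sigma_V-\|W\|_{L^1}\ge\mu_V+E_0\ge E_V.\qedhere
\end{equation*}
\end{proof}

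\begin{proof}[Proof of the claim in Remark~\ref{rk:BFP}]
As in \cite{BFP}, $\|W_2\|_{L^{3,\infty}}=\sup_{t>0}t\,|\{|W_2|>t\}|^{1/3}$. Hence
\begin{equation*}
\int_{B_R}|W_2|\le\tfrac32|B_R|^{2/3}\|W_2\|_{L^{3,\infty}}\le4R^2\|W_2\|_{L^{3,\infty}}.
\end{equation*}
Let $\varepsilon=64\|W_2\|_{L^{3,\infty}}$, so that $\varepsilon\le\frac12$. Lemma~\ref{lm:bilinear}, applied to $W$, gives
\begin{equation*}
g^2D(|u|^2)\le4\|W_1\|_{L^1}+\varepsilon\|\nabla u\|^2,\qquad u\in H^1,\ \|u\|=1 .
\end{equation*}
Therefore $2g^2\le g_c^2=g_c(V)^2$. Since $V_1\ge0$ and $V_2\to0$ at infinity, it also follows that $E_V^\infty\ge(1-\varepsilon)\mu_{V_1}-4\|W_1\|_{L^1}$. With $E_V\le\mu_V$, we get
\begin{equation*}
E_V^\infty-E_V\ge\tfrac12(\mu_{V_1}-\mu_V)-4\big(\|W_1\|_{L^1}+16|\mu_V|\,\|W_2\|_{L^{3,\infty}}\big)>0.\qedhere
\end{equation*}
\end{proof}

\subsection{Absence of a minimizer}

The construction consists in inserting a wide, flat well into a periodic potential. The well lowers the linear energy, but the self-trapped particle prefers the narrow wells of the periodic background.

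\begin{proposition}\label{prop:defect}
Let $|g|<g_c$, let $P$ be bounded and periodic, and let $c>E_P(g)-E_0(g)$. There is a bounded potential $V$ such that $V-P\to0$ at infinity, $\mu_V<c$, and $J_V$ has no minimizer.
\end{proposition}

\begin{proof}
Choose $c'$ with $E_P-E_0<c'<c$, and then $R$ with $c'+\pi^2R^{-2}<c$. Define
\begin{equation*}
V(x):=\begin{cases}
c', & |x|<R,\\
|c'|+\|P\|_{L^\infty}+\|I_R\|_{L^\infty}+1, & R\le|x|\le2R,\\
P(x)+e^{-|x|}, & |x|>2R.
\end{cases}
\end{equation*}
Testing with the first Dirichlet eigenfunction of $B_R$ gives $\mu_V<c$. For every $u\in\UU$, we have $J_V(u(\cdot-j))\to J_P(u)$ as $|j|\to\infty$ in $\Z^3$. Hence $E_V\le E_P$.

On the other hand, $V-I_R\ge c'$ on $\{|x|\le2R\}$, and $V-I_R>P$ on $\{|x|\ge R\}$. With the notation of Lemma~\ref{lm:split}, this gives
\begin{equation*}
J_{V-I_R}(u')\ge c'+E_0>E_P,\qquad J_{V-I_R}(u'')>J_P(u'')\ge E_P .
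\end{equation*}
By that lemma, $J_V(u)>E_P\ge E_V$ for all $u\in\UU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absence}]
If $K\notin L^1$, then $\Gamma(g)=\infty$. Otherwise, Lemma~\ref{lm:uncertainty} gives
\begin{equation*}
\Gamma(g)\ge\inf_{T\ge0}\Big(T+\int\frac{|k|^2\,W(k)}{4T+|k|^2}\diff k\Big).
\end{equation*}
The expression in parentheses is continuous and positive on $[0,\infty)$, and tends to infinity with $T$. Hence $\Gamma(g)>0$.

Let $0<\gamma<\Gamma(g)$, so that $\gamma-E_0<g^2\|K\|_{L^1}$. When a normalized function $\varphi$ concentrates at the origin, $\FF(|\varphi|^2)$ tends to $1$ pointwise. By Fatou's lemma, we can therefore find $\varphi\in C_0^\infty(B_{1/4})$ with
\begin{equation*}
\varphi\ge0,\qquad\|\varphi\|=1,\qquad g^2D(\varphi^2)>\gamma-E_0 .
\end{equation*}
For $\varepsilon>0$, define the smooth periodic functions
\begin{equation*}
\psi_\varepsilon:=\varepsilon+\sum_{j\in\Z^3}\varphi(\cdot-j),\qquad P_\varepsilon:=\frac{\Delta\psi_\varepsilon}{\psi_\varepsilon}.
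\end{equation*}
An integration by parts gives
\begin{equation*}
q_{P_\varepsilon}(\psi_\varepsilon\zeta)=\int\psi_\varepsilon^2|\nabla\zeta|^2,\qquad\zeta\in H^1 .
\end{equation*}
In particular $\mu_{P_\varepsilon}\ge0$. Now fix a real $\zeta\in C_0^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Then $\psi_\varepsilon\zeta=\varphi+\varepsilon\zeta$ and $q_{P_\varepsilon}(\psi_\varepsilon\zeta)=\varepsilon^2\|\nabla\zeta\|^2$. Using this function, after normalization, as a trial state, we obtain from \eqref{eq:lip} that
\begin{equation*}
\limsup_{\varepsilon\to0}E_{P_\varepsilon}\le-g^2D(\varphi^2)<E_0-\gamma .
\end{equation*}

Fix $\varepsilon$ so that $P:=P_\varepsilon$ satisfies $E_P-E_0<-\gamma$. Proposition~\ref{prop:defect} with $c=-\gamma$ provides a potential $V$ without minimizer, such that $\mu_V<-\gamma\le\mu_P-\gamma$. The potential $V+\|P\|_{L^\infty}$ has all the required properties, with $V_1=P+\|P\|_{L^\infty}$ and $V_2=V-P$.
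\end{proof}

\begin{remark}\label{rk:i-sharp}
In case (i) of Theorem~\ref{thm:main}, $V_\infty$ cannot be replaced by any larger number. Indeed, let $K=|k|^{-2}$, let $P$ be continuous and periodic, and let $\min P<c<\mu_P$. By \cite{Lieb}, $J_{0,1}$ has a minimizer $w$. By scaling, $g^3w(g^2\,\cdot)$ minimizes $J_{0,g}$ for $g>0$. Centering this function at a minimum point of $P$, we see that $E_P(g)-E_0(g)<c$ for all large $g$. For such $g$, Proposition~\ref{prop:defect} gives a potential without ground state for which $V_\infty=\min P$ and $\mu_V<c<\Sigma_V$.
\end{remark}

\subsection{Critical coupling}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $\bar g=g_c(V)$ and $d(g)=D(|u_g|^2)$, so that $\|f_g\|_{\ZZ_\omega}^2=g^2d(g)$. If (a) holds, we define $u_{\bar g}$ and $d(\bar g)$ in the same way. For $0\le g<g'$, using each of $u_g$ and $u_{g'}$ as a trial state for the other coupling gives
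\begin{equation}\label{eq:FH}
(g'^2-g^2)\,d(g)\le E_V(g)-E_V(g')\le(g'^2-g^2)\,d(g').
\end{equation}
In particular, $d$ is non-decreasing.

If (a) holds, then $d\le d(\bar g)$, and (b) follows from the second inequality in \eqref{eq:FH}. If (b) holds, the first inequality shows that $g\,d(g)$ is bounded, which gives (c).

Assume (c). Then $d$ is bounded on $[0,\bar g)$. Since $q_V(u_g)\le\mu_V+g^2d(g)$, the family $(u_g)$ is bounded in $\QQ_V$. For every $u\in\UU$,
\begin{equation*}
J_{V,\bar g}(u)=\lim_{g\uparrow\bar g}J_{V,g}(u)\ge\limsup_{g\uparrow\bar g}J_{V,g}(u_g)=\limsup_{g\uparrow\bar g}J_{V,\bar g}(u_g)>-\infty .
\end{equation*}
Thus $E_V(\bar g)$ is finite, and $(u_{g_n})$ is a bounded minimizing sequence for $J_{V,\bar g}$ whenever $g_n\uparrow\bar g$. The binding condition holds at $\bar g$ by \eqref{eq:case-i}. Proposition~\ref{prop:compact}(b), applied to a weakly convergent subsequence, gives (a).
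\end{proof}

\subsection{Periodic potentials}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $J^\Lambda$ be the functional obtained by replacing $K$ with $K\one_{|k|>\Lambda}$, and let $E^\Lambda=\inf_\UU J^\Lambda$. Then $J\le J^\Lambda\le q_V$, and $J^\Lambda$ increases pointwise to $q_V$ as $\Lambda\to\infty$.

\medskip

\noindent\textbf{Step 1.} We show that $E^\Lambda\to\mu_V$. Let $\varepsilon>0$, and fix a real normalized $\chi\in C_0^\infty$ with $\|\nabla\chi\|^2<\varepsilon$. For $n\in\mathbb{N}$, we apply Lemma~\ref{lm:average} to $J^n$, taking for $\phi$ an approximate minimizer of $J^n$. This gives $w_n\in\UU$, supported in a translate of the support of $\chi$, such that $J^n(w_n)\le E^n+\varepsilon$. After lattice translations, all the $w_n$ are supported in one ball. They are bounded in $\QQ_V$ by \eqref{eq:coercive}, because $J(w_n)\le\mu_V+\varepsilon$. Hence a subsequence converges, weakly in $\QQ_V$ and strongly in $L^2$, to some $w\in\UU$. For fixed $\Lambda$, Lemma~\ref{lm:lsc} applied to $J^\Lambda$ gives, along this subsequence,
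\begin{equation*}
J^\Lambda(w)\le\liminf_{n\to\infty}J^\Lambda(w_n)\le\liminf_{n\to\infty}J^n(w_n)\le\lim_{n\to\infty}E^n+\varepsilon .
\end{equation*}
Letting $\Lambda\to\infty$, we get $\mu_V\le q_V(w)\le\lim E^n+\varepsilon$. This proves the claim.

\medskip

\noindent\textbf{Step 2.} Fix $\Lambda$ with $E^\Lambda>E_V$. The function $G(x):=\int_{|k|\le\Lambda}W(k)\cos(k\cdot x)\diff k$ is bounded and tends to zero at infinity. Let $(u_n)$ be a minimizing sequence for $J$. For every $r>0$,
\begin{align*}
E^\Lambda-J(u_n)\le J^\Lambda(u_n)-J(u_n)&=\iint G(x-y)|u_n(x)|^2|u_n(y)|^2\diff x\diff y\\
&\le\|G\|_{L^\infty}\sup_{y\in\R^3}\int_{y+B_r}|u_n|^2+\sup_{|x|\ge r}|G(x)| .
\end{align*}
The left side tends to $E^\Lambda-E_V>0$. Taking $r$ large, we find points $y_n$ such that $\liminf\int_{y_n+B_r}|u_n|^2>0$. After lattice translations, we may assume that $(y_n)$ is bounded. By \eqref{eq:coercive} and Rellich's theorem, a subsequence of $(u_n)$ then has a non-zero weak limit in $\QQ_V$. Proposition~\ref{prop:compact}(a) concludes the proof.
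\end{proof}

\begin{remark}\label{rk:borderline}
A ground state also exists for all $|g|<g_c(V)$ in the borderline case where $\mu_V=V_\infty$ is an eigenvalue of $H_V$. To see this, let $\phi$ be a normalized eigenfunction. We may assume that \eqref{eq:binding} fails. Then $E_V=E_V^\infty\ge V_\infty+E_0$, so that $E_V=\mu_V+E_0$ by \eqref{eq:GLL}. If $E_0=0$, then $\phi$ is a minimizer. If $E_0<0$, Proposition~\ref{prop:periodic} gives a minimizer $\chi\ge0$ of $J_0$. Lemma~\ref{lm:average} then shows that $m_y^{-1/2}\psi_y$ minimizes $J_V$ for almost every $y$ with $m_y>0$.
\end{remark}

\subsection{Uniqueness of the minimizer}

To a minimizer $u$ of $J$, we associate the Hermitian quadratic form on $\QQ_V$
\begin{equation*}
L_u(\phi):=q_V(\phi)-2g^2\Real\int K\,\overline{\FF(|u|^2)}\,\FF(|\phi|^2)+\big(g^2D(|u|^2)-E_V\big)\|\phi\|^2 .
\end{equation*}
Expanding the square shows that
\begin{equation}\label{eq:Lu}
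L_u(\phi)=J(\phi)-E_V+g^2D(|\phi|^2-|u|^2),\qquad\phi\in\UU .
\end{equation}
Thus $L_u\ge0$ and $L_u(u)=0$. By the Cauchy--Schwarz inequality, $\mathcal{N}_u:=\{\phi\mid L_u(\phi)=0\}$ is a vector space, and $L_u(\alpha u+\phi)=L_u(\phi)$ for all $\alpha\in\mathbb{C}$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) Let $u_V$ be a normalized ground state of $H_V$. By the spectral gap and \eqref{eq:form}, there is $c>0$ such that
\begin{equation}\label{eq:gap}
q_V(\phi)-\mu_V\|\phi\|^2\ge c\|\phi\|_{\QQ_V}^2\qquad\text{for }\phi\in\QQ_V,\ \phi\perp u_V .
\end{equation}
Any sequence $u_n\in\UU_n$ tends weakly to $0$ in $L^2$, so \eqref{eq:gap} implies $\Sigma_V\ge\mu_V+c$. Fix $0<g'<g_c(V)$. For small $g$, \eqref{eq:coercive} shows that $E_V^\infty(g)>\mu_V\ge E_V(g)$, so that minimizers exist. It also shows that they are bounded in $\QQ_V$, uniformly in $g$. Below, $C$ does not depend on $g$.

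Let $u$ and $\tilde u$ be minimizers. By Lemma~\ref{lm:bilinear}, we have $q_V(u)-\mu_V\le Cg^2$, $|E_V-\mu_V|\le Cg^2$ and
\begin{equation*}
\big|L_u(\phi)-q_V(\phi)+\mu_V\|\phi\|^2\big|\le Cg^2\|\phi\|_{\QQ_V}^2 .
\end{equation*}
For small $g$, it follows from \eqref{eq:gap} that $\langle u_V,u\rangle\ne0$, and that $L_u(\phi)\ge\frac c2\|\phi\|_{\QQ_V}^2$ for $\phi\perp u_V$. After changing the phase of $\tilde u$, we can write $\tilde u=\alpha u+\phi$ with $\alpha\ge0$ and $\phi\perp u_V$. Then $|1-\alpha|\le\|\phi\|$, and so $\|\tilde u-u\|_{\QQ_V}\le C\|\phi\|_{\QQ_V}$. By \eqref{eq:Lu} and \eqref{eq:lip},
\begin{equation*}
\frac c2\|\phi\|_{\QQ_V}^2\le L_u(\phi)=L_u(\tilde u)=g^2D(|\tilde u|^2-|u|^2)\le Cg^2\|\phi\|_{\QQ_V}^2 .
\end{equation*}
For small $g$, this gives $\phi=0$ and $\tilde u=u$.

\medskip

(ii) For $U\in C_\infty$, we have $g_c(V+U)=g_c(V)$, $E_{V+U}^\infty=E_V^\infty$ and $E_{V+U}\le E_V+\|U\|_{L^\infty}$. By Theorem~\ref{thm:main}, minimizers exist for all $U$ in the stated open set. The map $U\mapsto E_{V+U}$ is concave and Lipschitz continuous. We use Mazur's theorem \cite[Theorem 1.20]{Phelps}: a continuous convex function on an open convex subset of a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ subset.

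Let $U$ be a point of differentiability, and let $u$ minimize $J_{V+U}$. For all $U'\in C_\infty$ and $t\in\R$,
\begin{equation*}
E_{V+U+tU'}\le E_{V+U}+t\int U'|u|^2 .
\end{equation*}
Hence $\int U'|u|^2$ is the derivative in the direction $U'$. It follows that all minimizers of $J_{V+U}$ have the same density $\rho$.

By \eqref{eq:Lu} for the potential $V+U$, these minimizers are then exactly the normalized elements of $\mathcal{N}_u$. Suppose that $\mathcal{N}_u$ contains two orthonormal functions $\phi_1,\phi_2$. Then
\begin{equation*}
|\phi_1|^2=|\phi_2|^2=\tfrac12|\phi_1+\phi_2|^2=\tfrac12|\phi_1+i\phi_2|^2=\rho .
\end{equation*}
This implies $\bar\phi_1\phi_2=0$, and hence $\rho=0$, which is absurd. So $\mathcal{N}_u=\mathbb{C}u$.
\end{proof}

\subsection{Ultraviolet limit}

\begin{proof}[Proof of Proposition~\ref{prop:UV}]
Let $J_\Lambda$ be the Hartree functional associated with $K\one_{|k|\le\Lambda}$. It decreases pointwise to $J$ as $\Lambda\to\infty$, so $\inf_\UU J_\Lambda$ decreases to $E_V$. Since $J_\Lambda\ge J$, the stability threshold of $J_\Lambda$ is at least $g_c(V)$, and its energy at infinity is at least $E_V^\infty$. Hence, for large $\Lambda$, Theorem~\ref{thm:main} applies to $\E_\Lambda$.

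The ground states of $\E_\Lambda$ have the form $(u_\Lambda,\one_{|k|\le\Lambda}f_{u_\Lambda})$, where $u_\Lambda$ minimizes $J_\Lambda$. We have $J(u_\Lambda)\le J_\Lambda(u_\Lambda)\to E_V$. Thus $(u_{\Lambda_n})$ is a minimizing sequence for $J$. By Theorem~\ref{thm:main}, a subsequence converges in $\QQ_V$ to a minimizer $u$. Along this subsequence,
\begin{equation*}
\big\|\one_{|k|\le\Lambda}f_{u_\Lambda}-f_u\big\|_{\ZZ_\omega}\le\|f_{u_\Lambda}-f_u\|_{\ZZ_\omega}+\big\|\one_{|k|>\Lambda}f_u\big\|_{\ZZ_\omega}\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\appendix

\section{Examples}\label{app:examples}

\subsection{A discontinuous interaction energy}\label{app:osc}

Let $e_1=(1,0,0)$ and
\begin{equation*}
K(k)=\sum_{n\ge1}4^n\,\one_{|k-2^ne_1|\le1}.
\end{equation*}
Then $0<\kappa<\infty$. The integrals of $K$ over unit balls are unbounded, so $K\notin L^1+L^{3,\infty}$.

Let $\phi$ be real and normalized, with $\FF(\phi)\in C_0^\infty$. The functions $u_n=(1+2^{-n}e^{i2^nx_1})\phi$ are bounded in $H^1$ and converge to $\phi$ in $L^2$. With $F=\FF(\phi^2)$, we have
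\begin{equation*}
\FF(|u_n|^2)=(1+4^{-n})F+2^{-n}F(\cdot-2^ne_1)+2^{-n}F(\cdot+2^ne_1).
\end{equation*}
For large $n$, the three terms have disjoint supports. Therefore
\begin{equation*}
\lim_{n\to\infty}D(|u_n|^2)=D(\phi^2)+\int_{B_1}|F|^2>D(\phi^2).
\end{equation*}

\subsection{Behavior at the critical coupling}\label{app:critical}

For normalized $u\in H^1$, write
\begin{equation*}
T=\|\nabla u\|^2,\qquad D_s=\int|k|^{-s}|\FF(|u|^2)|^2\quad(s=0,1,2),\qquad S=\sup_u\frac{D_1}{T}.
\end{equation*}
Lemma~\ref{lm:bilinear} shows that $S<\infty$. By the Gagliardo--Nirenberg inequality, $D_0=(2\pi)^3\|u\|_{L^4}^4\le CT^{3/2}$.

Suppose that $K\in L^1_{\mathrm{loc}}$ and $|k|K(k)\to1$ at infinity. Lemma~\ref{lm:bilinear}, applied to $\big|K-|k|^{-1}\big|$, gives $D(|u|^2)=D_1+o(T)$ as $T\to\infty$. Since $D_1/T$ is invariant under dilations, \eqref{eq:gc} yields $g_c^2=1/S$. We take $V=|x|^2$ and $g=g_c$, and compare three such functions $K$.

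\smallskip

\noindent(1) If $K=|k|^{-1}$, the energy is non-negative, and there is no ground state by \cite{DLS}.

\smallskip

\noindent(2) If $K=|k|^{-1}+|k|^{-2}$, the energy is unbounded below. Indeed, take a sequence with $T=1$ and $D_1\to S$. Since $D_1^2\le D_0D_2$, we have $D_2\ge c>0$ along it. After a dilation by $\lambda>0$, the value of $J_0$ is $\lambda^2(1-D_1/S)-\lambda D_2/S$. Hence $E_0(g_c)\le-\lambda c/S$ for all $\lambda$, and $E_V(g_c)=-\infty$ by \eqref{eq:GLL}.

\smallskip

\noindent(3) If $K=(1+|k|)^{-1}$, a ground state exists. Indeed, write $D=D(|u|^2)$ and $A=T-D/S$, so that $A\ge(D_1-D)/S\ge0$. Since $K^2\le|k|^{-1}-K$, the Cauchy--Schwarz inequality gives $D^2\le(D_1-D)D_0$. Hence
\begin{equation*}
T=A+D/S\le A+CA^{1/2}T^{3/4}.
\end{equation*}
As $J(u)=A+\int|x|^2|u|^2$, minimizing sequences are bounded in $\QQ_V$. Proposition~\ref{prop:compact}(b) and \eqref{eq:case-i} give a minimizer.

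\end{document}
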